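\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\bigskip\noindent\underline{#1}:\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf Geodesic Deviation Bounds on the Speed of Photons\\[6pt]
in Einstein and Higher Derivative Gravity}\\[24pt]
\underline{Abstract}
\end{center}

We bound the speed of photons along an arbitrary null geodesic, at leading
order in the wavelength, with no symmetry or asymptotic assumption on the
spacetime. In Einstein's gravity the squared effective mass of any wave packet,
integrated between two conjugate points, is at least $\pi/2$. In higher
derivative gravity photons can be locally superluminal. However, on a ray
without conjugate points the QED time advance is at most
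$11\alpha\kappa/(180m_e^2\omega)$ at first order in $\alpha$, whatever the
length of the ray. Here $\kappa^2$ is the largest tidal eigenvalue along the
ray. Both constants are optimal. Under the null energy condition, and to all
orders in the couplings, the advance grows at most logarithmically with the
length, and an explicit gravitational wave shows that the logarithm does occur.
On rays with conjugate points the effective mass of Einstein's gravity outweighs
the QED term.

\bigskip

In geometrical optics light follows null geodesics. It is less clear how far
curvature can change its speed once the finite wavelength and radiative
corrections are included. Mohanty and Prasanna [1] argued that the curvature
terms of the wave equation give the photon a local mass, with
$m_\gamma^2=2GM/r^3$ near a black hole, and that this mass overcomes the
superluminal effect of QED corrections. Their argument cannot be kept as it
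stands. It drops derivatives of the amplitude, which are in general as large as
the curvature terms, and the wave front in fact moves at the speed of light [2].
The polarisation dependent deflection is now described by the spin Hall
equations [3]. In this letter we prove an integrated form of both conclusions
of [1] in general spacetimes.

Let $\gamma(\la)$, $0\le\la\le L$, be a null geodesic whose tangent $k^\mu$ is
the photon wave vector. Let $e_1,e_2$ be parallel orthonormal vectors transverse
to it. Neighbouring rays obey the geodesic deviation equation
\[
\xi''+T\xi=0,\qquad
T_{ij}=R_{\mu\rho\nu\sigma}k^\mu e_i^\rho k^\nu e_j^\sigma
=\Phi\,\delta_{ij}+W_{ij}. \tag{1}
\]
Here $\Phi=\frac12R_{\mu\nu}k^\mu k^\nu$, and the Weyl part $W$ has eigenvalues
$\pm w$ with $w\ge0$. The null energy condition is $\Phi\ge0$. We fix
$\kappa>0$ such that $\Phi+w\le\kappa^2$ along the ray.

Two points are conjugate if a nonzero solution of (1) vanishes at both. Put
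$\la_0=0$, let $\la_{j+1}$ be the first point after $\la_j$ conjugate to it, and
let $n$ be the number of $\la_j$ in $(0,L]$. We call the ray
\emph{conjugate-free} if no $\la_j$ lies in $(0,L)$.

A wave packet of frequency $\omega$ has a mean speed in a local inertial frame,
which we write as $(1-m_\gamma^2/\omega^2)^{1/2}$. In flat space this mass is
due to diffraction [4], and it tends to zero for wide packets. We find that
curvature puts a floor under it. In Einstein's gravity every packet satisfies
\[
\int_0^L m_\gamma^2\,d\la\ \ge\ \frac{n\pi}{2}, \tag{2}
\]
and the constant is optimal.

Drummond and Hathrell [5] showed that electron loops lead to the Lagrangian
\[
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}+aRF_{\mu\nu}F^{\mu\nu}
+bR_{\mu\nu}F^{\mu\sigma}F^\nu{}_\sigma
+cR_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}, \tag{3}
\]
whose photons can be superluminal. (We use signature $+2$ and set $\hbar$ and
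the speed of light to one.) Only two combinations of the couplings will matter:
\[
p=-b-4c,\qquad q=-b,\qquad\hbox{and we write}\quad\delta=p-q. \tag{4}
\]
In QED, $b=-13g$ and $c=g$ with $g=\alpha/(360\pi m_e^2)$, so $p=9g$ and
$q=13g$.

Hollowood and Shore [6] computed the full frequency dependence of the effect
using the Penrose limit, and related its analytic structure to conjugate points.
The Lagrangian (3) applies for $\kappa\ll m_e^2$. Camanho et al.\ [7] amplified
small time advances by stacking shock waves. Goon and Hinterbichler [8] and de
Rham and Tolley [9] found the QED advance too small to resolve in black hole
backgrounds. Chen et al.\ [10] reached the same conclusion for gravitons in
pp-waves with point sources. They traced it to transverse scattering and
diffusion, which is the closest precedent for our mechanism. Deb, Desai and
Ghosh [11] checked stable causality in two geometries, and stressed that time
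delay arguments are hard to extend without symmetry. Bucciotti et al.\ [12]
showed that the fastest paths between asymptotically distant points of a
stationary, asymptotically Schwarzschild spacetime are unaffected in four
dimensions. For a general spacetime at finite distance we know of no earlier
bound beyond the obvious one, which is linear in $L$.

Our main result is such a bound. Let $\Delta t$ be the mean time by which a
signal governed by (3) arrives ahead of the same signal in Maxwell's theory,
measured by a detector at $\gamma(L)$ that sees frequency $\omega$. \emph{On a
conjugate-free ray with $\Phi\ge0$, for all couplings and all polarisations,}
\[
\omega|\Delta t|\le\beta\equiv(|p|+|q|)B,\qquad
B=\pi\kappa+2|\delta|\kappa^2(3+\Lambda), \tag{5}
\]
\emph{where $\Lambda=\max\{0,\ln(|\delta|\kappa^2L/2)\}$. If $\Phi=0$, then
$\beta$ may be replaced by $|\delta|B$.} The constant $\pi$ is optimal and the
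logarithm cannot be removed. Moreover, for a signal made of frequencies up to
$\omega$, the whole waveform differs from the Maxwell one by at most $\beta$ in
relative $L^2$ norm.

Every ray on the boundary of the causal future of $\gamma(0)$ is conjugate-free
[13]. Thus (5) covers all rays which reach the edge of the metric light cone. In
QED,
\[
\beta=\frac{11\alpha}{180}\frac{\kappa}{m_e^2}
\left[1+\frac{\alpha}{45\pi^2}\frac{\kappa}{m_e^2}(3+\Lambda)\right], \tag{6}
\]
which is below $10^{-3}$ whenever $\kappa\le m_e^2$ and the logarithm $\Lambda$
is below $7\times10^4$.

Two further results apply to rays with any number of conjugate points. First, if
$\Phi\ge0$, every packet governed by (3) satisfies
\[
\int_0^L m_\gamma^2\,d\la\ \ge\ \frac{n\pi}{2}-2(n+1)\beta. \tag{7}
\]
For $\beta<\pi/8$ the packet is therefore subluminal on average as soon as
$n\ge1$. Second, suppose $p,q\ge0$, as in QED, and impose no energy condition.
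Then a causal curve of the background metric leaves $\gamma(0)$, stays within
transverse distance $2\sqrt{p+q}$ of the ray, and reaches the detector at most
$\beta_0/\omega$ after the photon, where
\[
\beta_0=(p+q)\Big(\pi\kappa+\delta^2\int_0^Lw^2\,d\la\Big). \tag{8}
\]
In QED this distance is $0.024/m_e$, and the last term is of order $\alpha^3$.
On a conjugate-free ray one also has $\omega\Delta t\le\beta_0$.

These statements concern a test field with the Lagrangian (3). They are exact in
plane wave spacetimes. In a general spacetime they hold for the leading term of
the short wavelength expansion, which is the order at which the velocity shift
of [5] is defined. We do not claim that the error of this expansion is uniform
in $L$, and we do not treat operators omitted from (3).

\bigskip

We begin with the wave equation near the ray. There are null Fermi coordinates
$(u,v,x^1,x^2)$, with $u=\la$ and $v=x=0$ on $\gamma$, which have the following
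property [14]. After the substitution $(u,v,x)\to(u,\epsilon^2v,\epsilon x)$,
the metric divided by $\epsilon^2$ equals
\[
ds^2=-2\,du\,dv-(x\cdot Tx)\,du^2+dx\cdot dx \tag{9}
\]
up to $O(\epsilon)$, with all derivatives, on compact sets. Under this rescaling
of the metric the Maxwell action is unchanged, and $a,b,c$ are divided by
$\epsilon^2$. So when the frequency grows as $\epsilon^{-2}$, with its products
with the couplings held fixed at any values, the field equations tend to those
of (3) on (9). From now on we normalise $u$ so that $k=\partial_u$.

The only curvature components of (9) are $R_{uiuj}=T_{ij}$ and those related by
symmetry. Hence $R_{uu}=\tr T$, $R=0$, and (3) becomes
\[
{\cal L}=\tfrac12F_{uv}^2+F_{ui}F_{vi}-\tfrac14F_{ij}F_{ij}
-\tfrac12(x\cdot Tx)F_{vi}F_{vi}-D_{ij}F_{vi}F_{vj}, \tag{10}
\]
where, with $J$ the rotation by a right angle,
\[
D=-b(\tr T)\one-4cT=pT+qJ^TTJ=(p+q)\Phi\one+\delta W. \tag{11}
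\]
Take $A_v=0$ and $A_i=\psi_i(u,x)e^{-isv}$ with $s>0$, which corresponds to the
wave vector $sk$. The $A_u$ equation gives $\partial_vA_u=\partial_iA_i$, and
the $A_i$ equations then reduce to
\[
i\partial_u\psi=h\psi,\qquad
h=\frac{\Pi^2}{2s}+\frac s2\,x\cdot Tx+sD,\qquad \Pi=-i\nabla_x. \tag{12}
\]
The $A_v$ equation follows from these by gauge invariance. Equations of this
form appear in [6,10].

Since $D$ does not depend on $x$, the solution is $\psi=S\psi_M$. Here $\psi_M$
is the Maxwell solution with the same initial data, and $S(\la,s)$ is the
unitary $2\times2$ matrix with $iS'=sDS$ and $S(0,s)=\one$. Differentiating
$S^\dagger\partial_sS$ along the ray gives the Wigner--Smith matrix [15]
\[
Q(s)\equiv iS^\dagger\partial_sS\big|_{\la=L}
=\int_0^LS^\dagger DS\,d\la. \tag{13}
\]
On superpositions of frequencies, $v$ acts as $-i\partial_s$, so the mean value
of $v$ on arrival is lowered by $\langle Q\rangle$. Along the detector
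$dv=\omega\,dt$. For a signal peaked at $s=1$, with unit polarisation vector
$\chi(\la)=S\chi(0)$, we obtain
\[
\omega\Delta t=\int_0^L\chi^\dagger D\chi\,d\la. \tag{14}
\]

The velocity operators are $dx/du=\Pi/s$ and $dv/du=-\partial_sh$. The null
frame $e_u=\partial_u-\frac12(x\cdot Tx)\partial_v$, $\partial_v$, $\partial_i$
is parallel on each wave front $u=$ const, so the velocity can be averaged over
the front without ambiguity. For a normalised packet with finite second moments
the average at $s=1$ is
\[
K=e_u+\big\langle\tfrac12\Pi^2-D\big\rangle\partial_v
+\langle\Pi_i\rangle\partial_i .
\]
An observer for whom $K$ has time component $\omega$ assigns to it the speed
$(1-m_\gamma^2/\omega^2)^{1/2}$, with
\[
m_\gamma^2=-K^\mu K_\mu=(\Delta\Pi)^2-2\langle D\rangle,\qquad
(\Delta\Pi)^2=\langle\Pi^2\rangle-\langle\Pi\rangle^2. \tag{15}
\]
In Einstein's gravity $D=0$. To prove (2) it is enough to show that
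\[
\int_{\la_1}^{\la_2}(\Delta\Pi)^2\,d\la\ge\frac\pi2 \tag{16}
\]
for any conjugate pair $\la_1<\la_2$. The proof works for every $D$.

We first reduce to Gaussian packets. By the uncertainty relation and
Williamson's normal form [16], the covariance matrix of $(x,\Pi)$ at $\la=0$ is
$M\,{\rm diag}(\nu_1,\nu_2,\nu_1,\nu_2)M^T$, with $M$ symplectic and
$\nu_j\ge\frac12$. It therefore dominates $\frac12MM^T$. The latter is the
covariance matrix of a Gaussian $\exp(\frac i2x\cdot Zx)$, where $Z=Z_R+iV$ is
symmetric and $V>0$. Both covariance matrices are transported by the linear
equations $x'=\Pi$, $\Pi'=-Tx$, so the ordering persists. The Gaussian evolves
by $Z'+Z^2+T=0$. At every $\la$, therefore,
\[
(\Delta\Pi)^2\ge\tfrac12\tr(V+Z_RV^{-1}Z_R)\ge\tfrac12\tr V. \tag{17}
\]

To estimate the integral of $\tr V$ we use the monotonicity argument of
symplectic Sturm theory [17]. Write $Z=Y'Y^{-1}$, where $Y''+TY=0$ and
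$Y(0)=V(0)^{-1/2}$. The conserved Wronskian
$Y^\dagger Y'-Y'^\dagger Y=2i\one$ shows that $Y$ is invertible and that
$V=(YY^\dagger)^{-1}$. Since $V$ is real, $\Omega=Y^{-1}\bar Y$ is unitary. It
obeys
\[
\Omega'=-2iH\Omega,\qquad H=(Y^\dagger Y)^{-1}>0,\qquad\tr H=\tr V. \tag{18}
\]
Let $e^{-i\phi_1},e^{-i\phi_2}$ be the eigenvalues of
$\Omega(\la)\Omega(\la_1)^{-1}$, with $\phi_j$ continuous and zero at $\la_1$.
By (18) both phases increase strictly, and
$\phi_1+\phi_2=2\int_{\la_1}^\la\tr V$.

Every real solution of (1) has the form
$Y\zeta+\bar Y\bar\zeta=Y(\zeta+\Omega\bar\zeta)$ with $\zeta$ constant. If it
vanishes at $\la_1$ and $\la_2$, then
$\Omega(\la_2)\Omega(\la_1)^{-1}\zeta=\zeta$. One of the phases has therefore
reached $2\pi$ by $\la_2$, and $\int_{\la_1}^{\la_2}\tr V\ge\pi$. With (17) this
proves (16), and hence (2).

For optimality take $T={\rm diag}(\kappa^2,0)$ and $L=n\pi/\kappa$. The
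oscillator ground state in $x^1$, multiplied by a wider and wider Gaussian in
$x^2$, has $(\Delta\Pi)^2\to\kappa/2$. The integral in (2) then tends to
$n\pi/2$.

\head{Black Holes (Schwarzschild Metric)}

A ray with angular momentum $\ell$ has
$T=(3GM\ell^2/r^5)\,{\rm diag}(1,-1)$ [6]. For radial rays $T=0$, so at this
order there is neither an advance nor a positive lower bound on the mass.

On the circular orbit $r=3GM$ one has $\ell=\sqrt{27}\,GM\omega_\infty$, where
$\omega_\infty$ is the frequency at infinity. Thus
$\kappa=\omega_\infty/(\sqrt3\,GM)$, and conjugate points occur every half turn,
at affine intervals $\pi/\kappa$. By (2), the mean of $m_\gamma^2$ over a half
turn in Einstein's gravity satisfies
\[
\overline{m_\gamma^2}\ge\frac{\omega_\infty}{2\sqrt3\,GM}. \tag{19}
\]
This exceeds the value proposed in [1] by a factor of order $GM\omega_\infty$.

With the couplings of (3), $D=\delta T$. By (14) one linear polarisation gains
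$\omega\Delta t=\pi|\delta|\kappa$ per half turn. This is exactly the leading
term of the vacuum form of (5), and of (5) itself when $pq\le0$. A photon which
keeps circling accumulates the advance, but it passes a conjugate point each
time it gains this amount.

\head{Homogeneous Universe (Friedmann-Robertson-Walker Metric)}

Here $W=0$ and $\Phi=4\pi G(\rho+P)\omega^2$, where $\rho$ is the density and
$P$ the pressure. A spatially flat universe has no conjugate points, so (2)
forces no mass. This agrees with the conformal invariance of Maxwell's
equations, which gives exact plane waves with null phase for every equation of
state. For wide packets in QED, (15) gives the speed
\[
1+\frac{11\alpha G(\rho+P)}{45m_e^2} \tag{20}
\]
to first order, as found in [5]. Local superluminality is thus a real feature of
(3), and only an integrated bound can hold.

In the Einstein static universe $T=\kappa^2\one$ is constant, and the first
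conjugate point is the antipode, at $L=\pi/\kappa$. There (14) gives
$\omega\Delta t=\pi(p+q)\kappa$. This is the leading term of (5) when $pq\ge0$,
and it equals $\beta_0$. Together with the black hole example, it shows that the
constant $\pi$ is optimal for all signs of the couplings.

\head{Higher Derivative Gravity (Bound on the Advance)}

We now prove (5). The difficulty is that $W$ may rotate and change sign
arbitrarily along the ray, and that it drives the polarisation appearing in
(14).

Let the ray be conjugate-free. The matrix solution $\Xi$ of (1) with $\Xi(0)=0$
and $\Xi'(0)=\one$ is invertible on $(0,L)$. There $U=\Xi'\Xi^{-1}$ is real and
symmetric, and
\[
U'+U^2+T=0. \tag{21}
\]
Denote the eigenvalues of $U$ by $\theta\pm\sigma$, with $\sigma\ge0$.

Fix $0\le s\le1$ and let $\chi=S(\la,s)\chi(0)$ be a unit vector. The $\Phi$
term in (11) contributes only an overall phase. We remove this phase, so that
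$\chi'=-is\delta W\chi$. Let $z$ be either $\chi$ or $J\chi$. Since
$W^2=w^2\one$, in both cases
\[
|z|=1,\qquad{\rm Re}\,z'^\dagger z=0,\qquad|z'|\le|\delta|w. \tag{22}
\]
Put $y=z^\dagger Uz$, $t=z^\dagger Tz\le\kappa^2$ and $\eta=|(U-y)z|$. Then
$|Uz|^2=y^2+\eta^2$ and $\eta^2=\sigma^2-(y-\theta)^2\le\sigma^2$. From (21) and
(22),
\[
y'=-y^2-t-\eta^2+2\,{\rm Re}\,z'^\dagger(U-y)z\ \le\ -y^2-t+E, \tag{23}
\]
where $E=\min\{\delta^2w^2,\,2|\delta|w\sigma\}$, because both entries bound
$2|\delta|w\eta-\eta^2$.

Since $t\le\kappa^2$, we have $\kappa^2(y^2+t)\ge t(\kappa^2+y^2)$. As $E\ge0$,
it follows that
\[
\Big(\kappa\arctan\frac y\kappa\Big)'=\frac{\kappa^2y'}{\kappa^2+y^2}
\le-t+E .
\]
The arctangent changes by at most $\pi$, so
\[
\int_0^Lz^\dagger Tz\,d\la\le\pi\kappa+\int_0^LE\,d\la. \tag{24}
\]
For constant $z$ this step is in essence Calogero's lower limit on the number of
bound states of a potential [18]. The term $E$ accounts for the rotation of the
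polarisation. If $p,q\ge0$, then (11), (14) and (24), with $E\le\delta^2w^2$,
already give $\omega\Delta t\le\beta_0$ without an energy condition.

Now assume $\Phi\ge0$. Then $w\le\kappa^2$, and the trace of (21) gives the
Raychaudhuri inequality $\sigma^2\le-\theta'-\theta^2$. For a real function $f$
with compact support in $(0,L)$, integration by parts yields
\[
\int f^2\sigma^2\,d\la\le\int(2ff'\theta-f^2\theta^2)\,d\la
\le\int f'^2\,d\la. \tag{25}
\]
By approximation and Fatou's lemma, the outer inequality holds for every
Lipschitz $f$ vanishing at both ends.

If $\delta=0$ then $E=0$. Otherwise put $d=\min(\la,L-\la)$ and
$d_0=1/(|\delta|\kappa^2)$. The region $d\le d_0$ contributes at most
$2d_0\delta^2\kappa^4=2|\delta|\kappa^2$ to $\int E$. If $L\le2d_0$ there is
nothing else to estimate. If $L>2d_0$, then $\Lambda=\ln(L/2d_0)$. Choose
$f=d/\sqrt{d_0}$ for $d\le d_0$ and $f=\sqrt d$ for $d\ge d_0$, so that
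\[
\int_0^Lf'^2\,d\la=2+\frac\Lambda2,\qquad
\int_{d\ge d_0}\frac{d\la}{f^2}=2\Lambda .
\]
By (25) and the Cauchy--Schwarz inequality,
\[
\int_{d\ge d_0}\sigma\,d\la\le(\Lambda^2+4\Lambda)^{1/2}\le\Lambda+2. \tag{26}
\]
Using $E\le2|\delta|\kappa^2\sigma$ in this region, we find in all cases
$\int E\le2|\delta|\kappa^2(3+\Lambda)$.

By (24), the two numbers
\[
X=\int_0^L\chi^\dagger T\chi\,d\la,\qquad
\tilde X=\int_0^L(J\chi)^\dagger T(J\chi)\,d\la
\]
are each at most $B$. Their sum is $2\int\Phi\ge0$, so each is also at least
$-B$. By (11) and (13), $\chi(0)^\dagger Q(s)\chi(0)=pX+q\tilde X$, and this
equals $\delta X$ when $\Phi=0$. Since $Q$ is Hermitian and $\chi(0)$ is
arbitrary,
\[
\|Q(s)\|\le\beta\qquad(0\le s\le1), \tag{27}
\]
with $|\delta|B$ in place of $\beta$ when $\Phi=0$. This proves (5).

We also have $\|\partial_sS(L,s)\|=\|Q(s)\|$ and $S(L,0)=\one$. Hence
$\|S(L,s)-\one\|\le s\beta$, and on arrival
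\[
\|\psi-\psi_M\|\le\beta\,\|\psi_M\| \tag{28}
\]
for every superposition of frequencies $0<s\le1$. This is the bound on the
waveform.

\head{Higher Derivative Gravity (Rays with Conjugate Points)}

Cut a general ray at the points $\la_j$. This gives at most $n+1$ conjugate-free
pieces, each of length at most $L$. If $\Phi\ge0$, (27) applies to each piece,
whatever polarisation state enters it. Thus
$\int_0^L\langle D\rangle\,d\la\le(n+1)\beta$. With (15) and (16) this proves
(7).

Next let $p,q\ge0$ and drop the energy condition. We construct the causal curve
described before (8). Let $x(u)$ be a transverse displacement vanishing at both
ends. The curve with $v(0)=0$ and $v'=\frac12(x'^2-x\cdot Tx)$ is null in (9).
It reaches $u=L$, $x=0$ at
\[
v_*=\tfrac12I[x],\qquad I[x]=\int_0^L(|x'|^2-x^\dagger Tx)\,d\la. \tag{29}
\]
The photon's arrival is shifted from $v=0$ to $v=-\omega\Delta t$, so we need
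$v_*\le-\omega\Delta t+\beta_0$.

If $L\le\pi/\kappa$, then $\omega\Delta t\le(p+q)\kappa^2L\le\beta_0$, and the
ray itself will do. Otherwise set $s=1$, and let $z$ be whichever of $\chi$ and
$J\chi$ gives the larger value of $\int t$. Then
$\omega\Delta t\le(p+q)\int t$. Take $f=\sin(\min\{\kappa d,\pi/2\})$, for which
$\int[f'^2+\kappa^2(1-f^2)]\,d\la=\pi\kappa$. By (22) and $t\le\kappa^2$,
\[
I[fz]=\int\big(f'^2+f^2|z'|^2-f^2t\big)\,d\la
\le\pi\kappa+\delta^2\!\int w^2\,d\la-\int t\,d\la. \tag{30}
\]
Now $I[fz]=I[f\,{\rm Re}\,z]+I[f\,{\rm Im}\,z]$. One of these two real
displacements, which we call $x_0$, therefore has $I[x_0]\le\frac12I[fz]$. The
choice $x=2\sqrt{p+q}\,x_0$ gives $|x|\le2\sqrt{p+q}$ and
\[
v_*\le(p+q)I[fz]\le-\omega\Delta t+\beta_0, \tag{31}
\]
as required. An arbitrarily small extra delay makes the curve timelike in (9),
and hence timelike in the original metric for small $\epsilon$.

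\head{Gravitational Waves (Necessity of the Logarithm)}

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, and put
\[
N=\tau_3\cos\kappa^2\la^2+\tau_1\sin\kappa^2\la^2,\qquad
N_\perp=\tau_1\cos\kappa^2\la^2-\tau_3\sin\kappa^2\la^2 .
\]
The metric (9) with $T=-\kappa^2N_\perp$ is an exact vacuum solution. It is a
circularly polarised wave of rising frequency, with $w=\kappa^2$. We follow its
central ray over $1/\kappa\le\la\le1/\kappa+L$.

Direct substitution shows that $U=(\one+N)/2\la$ solves (21), and it is regular
on this segment. A solution $\xi$ of (1) with two zeros would satisfy
$0=\int(\xi'^2-\xi\cdot T\xi)=\int|\xi'-U\xi|^2$ between them, and so would
vanish identically. The ray is therefore conjugate-free for every $L$.

Let $r_1,r_2,r_3$ be the expectation values of $N,N_\perp,\tau_2$ in the state
$\chi$. They lie in $[-1,1]$, and $i\chi'=\delta T\chi$ gives
\[
r_1'=2\kappa^2(\la r_2-\delta r_3),\qquad r_2'=-2\kappa^2\la r_1,\qquad
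r_3'=2\delta\kappa^2r_1. \tag{32}
\]
Consequently
\[
r_3'=-\frac{\delta\,r_2'}{\la},\qquad
r_2=\frac{\delta\,r_3}{\la}+\frac{r_1'}{2\kappa^2\la}. \tag{33}
\]
Integration by parts shows that $|\int_\mu^\nu r_j'\,d\la/\la|\le2/\mu$ for
$\mu<\nu$.

Choose the initial polarisation so that the photon arrives circularly polarised,
with $r_3=-1$. The first equation of (33) then gives
$|r_3+1|\le2|\delta|/\la$. Inserting the second into
$\omega\Delta t=-\delta\kappa^2\int r_2\,d\la$, we obtain
\[
\big|\,\omega\Delta t-\delta^2\kappa^2\ln(1+\kappa L)\,\big|
\le|\delta|\kappa+2|\delta|^3\kappa^3. \tag{34}
\]
Hence for $\delta\ne0$ the theory (3) admits no bound depending only on $\kappa$
and the couplings. At fixed $\kappa$ the largest possible advance on a
conjugate-free ray with $\Phi\ge0$ grows like $\ln L$. In vacuum the coefficient
$2\delta^2\kappa^2$ given by (5) is within a factor of two of the best possible.

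\head{References}
\begin{enumerate}
\item S. Mohanty and A.R. Prasanna, arXiv:gr-qc/9701009.
\item A.D. Dolgov and I.B. Khriplovich, arXiv:hep-th/9708056.
\item M.A. Oancea, J. Joudioux, I.Y. Dodin, D.E. Ruiz, C.F. Paganini and
L. Andersson, {\it Phys. Rev.} {\bf D102} (2020) 024075.
\item M.V. Fedorov and S.V. Vintskevich, arXiv:1604.00227.
\item I.T. Drummond and S.J. Hathrell, {\it Phys. Rev.} {\bf D22} (1980) 343.
\item T.J. Hollowood and G.M. Shore, arXiv:0707.2303; arXiv:0806.1019.
\item X.O. Camanho, J.D. Edelstein, J. Maldacena and A. Zhiboedov,
{\it JHEP} {\bf 02} (2016) 020.
\item G. Goon and K. Hinterbichler, arXiv:1609.00723.
\item C. de Rham and A.J. Tolley, arXiv:2007.01847.
\item C.Y.-R. Chen, C. de Rham, A. Margalit and A.J. Tolley, arXiv:2309.04534.
\item M. Deb, J. Desai and D. Ghosh, arXiv:2602.06083.
\item B. Bucciotti, P. Creminelli, A. Longo, W.P. McBlain and E. Trincherini,
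arXiv:2605.00089.
\item S.W. Hawking and G.F.R. Ellis, {\it The Large Scale Structure of
Space-Time}, Cambridge University Press (1973), Proposition 4.5.12.
\item R. Penrose, in {\it Differential Geometry and Relativity}, Reidel (1976),
p.~271; M. Blau, D. Frank and S. Weiss, {\it Class. Quantum Grav.} {\bf 23}
(2006) 3993.
\item F.T. Smith, {\it Phys. Rev.} {\bf 118} (1960) 349.
\item R. Simon, N. Mukunda and B. Dutta, {\it Phys. Rev.} {\bf A49} (1994) 1567.
\item V.I. Arnold, {\it Funct. Anal. Appl.} {\bf 19} (1985) 251.
\item F. Calogero, {\it Commun. Math. Phys.} {\bf 1} (1965) 80.
\end{enumerate}
\end{document}
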